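\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=24mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title{\textbf{The Isomorphism Problem for Rational Group Algebras of Countable Abelian Groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when two countable abelian groups have isomorphic rational group algebras, with no restriction on the torsion subgroups or on the torsion-free rank. Let $G^0$ be the quotient of $G$ by its torsion elements of infinite height. We prove that $\Q G\cong\Q H$ if and only if the torsion subgroups share an explicit list of invariants, the groups $G^0$ and $H^0$ become isomorphic after adding torsion summands, and one further invariant, which involves infinitely many primes at once, takes the same value on $G$ and $H$. We also reduce the problem to the torsion case over every finitely generated field of characteristic zero, and over an arbitrary field when the torsion involves finitely many primes, all different from the characteristic. The main tool is a theorem that produces a common Galois-equivariant section of two quotient maps of a profinite abelian group. We apply it to the dual of a torsion group that receives a homomorphism from the fibre product of $G$ and $H$.
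\end{abstract}

\section{Introduction}

Which features of an abelian group survive in its group algebra is one of the oldest questions about group rings (see Karpilovsky \cite{Kar}). A torsion-free abelian group survives entirely, because all units of its group algebra over a field are trivial \cite{Hig}. Perlis and Walker \cite{PW} proved in 1950 that a finite abelian group is determined by its rational group algebra. In 1967, Berman \cite{Ber} classified the group algebras of countable abelian $p$-groups, and his classification shows that much is lost over $\Q$ once the group is infinite.

For a mixed group $G$ with torsion subgroup $tG$, the new issue is the extension
\[
0\longrightarrow tG\longrightarrow G\longrightarrow G/tG\longrightarrow 0 .
\]
May settled the two extreme cases. The integral group ring determines $G$ \cite{May69}. Over an algebraically closed field of characteristic zero the extension is forgotten, and $|tG|$ and $G/tG$ form a complete set of invariants \cite{May71}. He also constructed non-isomorphic countable mixed groups whose group algebras are isomorphic over every field \cite{May76}. To our knowledge, no necessary and sufficient condition for isomorphism was known over $\Q$.

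In this paper we give such a condition for all countable abelian groups. Write $G_p$ for the $p$-primary component of $tG$, and put
\[
G_p^1=\bigcap_{n\ge0}p^nG_p,\qquad G_p^0=G_p/G_p^1,\qquad G^0=G\Big/\bigoplus_pG_p^1 .
\]
We attach to $G$ the following invariants, with the convention $\min\varnothing=\infty$:
\[
e_p(G)=\min\{n\ge0:p^nG_p^0=0\},\qquad b_p(G)=\min\{n\ge 0:p^nG_p^0\text{ is finite}\},
\]
and $u_p(G)=0$, $1$ or $\infty$ according as $G_p^1$ is zero, finite and nonzero, or infinite. Let $\cN(G)$ be the set of sequences $(n_p)$ of nonnegative integers, indexed by the primes, for which there is a homomorphism
\[
w=(w_p):G\longrightarrow\bigoplus_p\Z/p^{n_p}
\quad\text{with } w_p(G_p)=\Z/p^{n_p}\text{ for all but finitely many }p .
\]
Finally, call two groups $A$ and $A'$ \emph{stably isomorphic} if $A\oplus C\cong A'\oplus C'$ for some torsion groups $C$ and $C'$. This is isomorphism in Walker's category, which is standard in the theory of mixed groups \cite{War}. Our main theorem is the following.

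\begin{theorem}\label{thm:main}
Let $G$ and $H$ be countable abelian groups. Then $\Q G\cong\Q H$ if and only if the following conditions hold:
\begin{enumerate}
\item[(A)] $G^0$ and $H^0$ are stably isomorphic;
\item[(B)] $\cN(G)=\cN(H)$;
\item[(C)] $G$ and $H$ have the same invariants $e_p$, $b_p$ and $u_p$ for every prime $p$;
\item[(D)] if $b_2=0$, then every prime $p$ with $b_p=0$ satisfies
\[
G_p^0\cong H_p^0,\qquad\text{and}\qquad G_p^1\cong\Z(p^\infty)\iff H_p^1\cong\Z(p^\infty).\tag{D$_p$}
\]
\end{enumerate}
\end{theorem}

Conditions (C) and (D) together are equivalent to $\Q[tG]\cong\Q[tH]$, and for $p$-groups they recover Berman's classification over $\Q$. Conditions (A) and (B) describe what the algebra remembers about the extension. For instance, a countable abelian group whose primary components are all finite is determined by its rational group algebra (Corollary \ref{cor:PW}), and $\Q G\cong\Q[tG\oplus G/tG]$ if and only if $G^0$ splits (Corollary \ref{cor:split}).

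The same two conditions govern other base fields.

\begin{theorem}[see Theorem \ref{thm:fields}]\label{thm:fields-intro}
Let $K$ be a finitely generated field of characteristic zero, and let $G$ and $H$ be countable abelian groups. Then $KG\cong KH$ as $K$-algebras if and only if $K[tG]\cong K[tH]$ and conditions \textup{(A)} and \textup{(B)} hold.
\end{theorem}

Theorem \ref{thm:fields} also treats an arbitrary field, provided that the torsion involves finitely many primes and none of them is the characteristic.

The proof begins with two general tools. Section 2 shows that an isomorphism $KG\cong KH$ can be assembled from a homomorphism of the fibre product $G\times_{G/tG}H$ into a torsion group $P$, together with an invariant closed subset of the dual of $P$ that maps bijectively onto the duals of both $tG$ and $tH$. Section 3 gives a criterion for such a common section to exist. Its proof is an alternating shrinking argument, in the manner of Bing \cite{Bing}, combined with a colouring of finite quotients. The scheme of forming a fibre product and absorbing the resulting complements is used by Lin and Wang \cite[Section 5]{LW} for free abelian groups over a common quotient. In our setting the complements often cannot be absorbed by the groups, and the common section need not be a subgroup.

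Section 4 proves necessity by transporting cyclic quotients through an algebra isomorphism. Section 5 constructs $P$ and verifies the criterion of Section 3, and Section 6 completes the proof of Theorem \ref{thm:main}. Section 7 treats other fields. Section 8 shows that countability cannot be dropped and lists what we leave open.

\section{Character Spaces and Fibre Products}

In this section we fix notation, describe group algebras of torsion groups as algebras of functions, and prove the gluing lemma from which our isomorphisms come.

Groups are abelian and written additively, and $x^g$ denotes the basis element of $KG$ attached to $g$. ``Almost all'' means all but finitely many. We write $\Pi$ for the set of primes $p$ such that $G_p\ne0$ or $H_p\ne0$, and $K$ is always a field whose characteristic is not in $\Pi$. We use two standard facts (see \cite{Fuchs}).
\begin{enumerate}
\item[(F1)] If $G_p$ is countable, then $G_p^0$ is a direct sum of cyclic groups (Pr\"ufer).
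\item[(F2)] A homomorphism from a pure subgroup of $G$, such as $tG$ or $G_p$, into a direct sum of a bounded group and a divisible group extends to $G$. In particular, bounded pure subgroups are direct summands.
\end{enumerate}
Note that $b_p(G)$ is finite if and only if $e_p(G)$ is finite. In that case $G_p^1=p^{e_p}G_p$ is divisible.

The group $\Gamma=\prod_p\Z_p^\times$ acts by multiplication on every profinite abelian group, and it preserves all closed subgroups. The absolute Galois group of $K$ acts on the group $\mu$ of roots of unity in a separable closure $K^s$ through a closed subgroup
\[
\Gamma_K\le\prod_{p\ne\operatorname{char}K}\Z_p^\times\le\Gamma .
\]
For a profinite $\Gamma_K$-space $S$, let $\cO(S)$ be the $K$-algebra of locally constant Galois-equivariant functions $S\to K^s$.

Let $P$ be a torsion group whose primes lie in $\Pi$, and let $\widehat P=\Hom(P,\mu)$, written additively. Evaluation of characters gives
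\begin{equation}\label{eq:dual}
KP\cong\cO(\widehat P),\qquad \widehat P=\Hom_{K\text{-alg}}(KP,K^s).
\end{equation}
The first isomorphism is Galois descent of the Fourier transform when $P$ is finite, and follows in general by passing to the limit. Thus $KP\cong KP'$ if and only if $\widehat P$ and $\widehat{P'}$ are $\Gamma_K$-equivariantly homeomorphic.

We put $Y=(\Z/2)^{\N}$, a Cantor set on which $\Gamma$ acts trivially, and $\cB=\cO(Y)$. Then $\cO(S\times Y)=\cO(S)\otimes\cB$ for every $S$.

For a profinite abelian group $X$, let $X^0$ be the closure of its torsion subgroup. If $X=\widehat{G_p}$, then
\begin{equation}\label{eq:pieces}
X[p^n]=\widehat{G_p/p^nG_p},\qquad X^0=\widehat{G_p^0},\qquad X^0/X[p^n]=\widehat{p^nG_p^0},\qquad X/X^0=\widehat{G_p^1}.
\end{equation}

\begin{lemma}\label{lem:div}
If $D$ and $D'$ are countable divisible $p$-groups of rank at least $2$, then $\widehat D$ and $\widehat{D'}$ are $\Gamma$-equivariantly homeomorphic.
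\end{lemma}

\begin{proof}
The group $\widehat D$ is a product of at least two copies of $\Z_p$. Hence $\Z_p^\times$ acts freely away from $0$, and no orbit is open. Choose open subgroups $\widehat D=N_0\supsetneq N_1\supsetneq\cdots$ with intersection $0$. A free action of a profinite group on a profinite space has a continuous section \cite[Section 5.6]{RZ}. The orbit space of $N_k\setminus N_{k+1}$ is metrizable and has no isolated points, so $N_k\setminus N_{k+1}\cong\Z_p^\times\times Y$. Thus $\widehat D$ is the one-point compactification of $\N\times\Z_p^\times\times Y$, and so is $\widehat{D'}$.
\end{proof}

The next lemma is well known.

\begin{lemma}\label{lem:stable}
Two groups $A$ and $A'$ are stably isomorphic if and only if there are homomorphisms $\varphi:A\to A'$ and $\psi:A'\to A$ inducing mutually inverse isomorphisms modulo torsion. In that case $A\oplus tA'\cong A'\oplus tA$.
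\end{lemma}

\begin{proof}
An isomorphism $A\oplus C\cong A'\oplus C'$ and its inverse, composed with inclusions and projections, give $\varphi$ and $\psi$. Conversely, use $\varphi$ to identify $A/tA$ with $A'/tA'$, and form the fibre product. Its two projections have kernels $tA'$ and $tA$, and they are split by $a\mapsto(a,\varphi a)$ and $a'\mapsto(\psi a',a')$.
\end{proof}

\begin{lemma}\label{lem:glue}
Fix an identification $G/tG=H/tH$, and let $E\le G\oplus H$ be the fibre product. Let $R$ be a commutative $K$-algebra and $\rho:E\to R^\times$ a homomorphism. Regard $R$ as a $K[tG]$-algebra by $x^t\mapsto\rho(t,0)$ and as a $K[tH]$-algebra by $x^t\mapsto\rho(0,-t)$. Then
\[
R\otimes_{K[tG]}KG\;\cong\;R\otimes_{K[tH]}KH .
\]
\end{lemma}

\begin{proof}
For $g\in G$ choose $h$ with $(g,h)\in E$. The unit $\rho(g,h)\otimes x^h$ does not depend on $h$: replacing $h$ by $h+t$ multiplies it by $\rho(0,t)\rho(0,-t)=1$. It depends multiplicatively on $g$, and it equals $\rho(g,0)\otimes1$ for $g\in tG$. Hence $1\otimes x^g\mapsto\rho(g,h)\otimes x^h$ defines a homomorphism of $R$-algebras. In the same way $1\otimes x^h\mapsto\rho(g,h)^{-1}\otimes x^g$ defines its inverse.
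\end{proof}

\section{Common Equivariant Sections}

In this section we prove the topological result behind the construction of isomorphisms. We start from a set of points at which two given maps preserve stabilizers, and we shrink a neighbourhood of part of it until both maps become injective. The stabilizer of a point $z$ in $\Gamma$ is denoted by $\Gamma_z$.

\begin{theorem}\label{thm:section}
Let $\pi_1:Z\to X_1$ and $\pi_2:Z\to X_2$ be continuous homomorphisms of metrizable profinite abelian groups. Let $B\subseteq Z$ be a $\Gamma$-invariant subset containing $0$, and assume the following.
\begin{enumerate}
\item[(a)] $\Gamma_z=\Gamma_{\pi_1z}=\Gamma_{\pi_2z}$ for every $z\in B$.
\item[(b)] The maps $\pi_i|_B:B\to X_i$ are surjective and open.
\item[(c)] For $(i,j)=(1,2)$ and $(2,1)$, there is an infinite subgroup $A_i\le\ker\pi_j$ of prime exponent on which $\pi_i$ is injective, such that $z+a\in B$ whenever $z\in B\setminus\{0\}$, $a\in A_i$ and $\pi_i(z+a)\ne0$.
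\end{enumerate}
Then there is a closed $\Gamma$-invariant subset $S\subseteq Z$ such that both maps $\pi_i|_S:S\to X_i$ are homeomorphisms.
\end{theorem}

\begin{lemma}\label{lem:colour}
Let $\bar X$ be a finite abelian group, and let $A\le\bar X$ have prime exponent $\ell$ and order at least $\ell(k+2)$. There is a $\Gamma$-invariant colouring of $\bar X$ with colours $0,\dots,k$ in which $0$ has colour $0$ and every coset of $A$ contains a nonzero element of each colour.
\end{lemma}

\begin{proof}
The invariant sets $\Gamma x+A$ partition $\bar X$. Inside one of them, every orbit meets every coset of $A$. An orbit lies in a cyclic subgroup, and a cyclic subgroup meets $A$ in at most $\ell$ elements. So an orbit meets a coset in at most $\ell$ elements, and each set $\Gamma x+A$ contains at least $k+2$ orbits. At least $k+1$ of these differ from $\{0\}$. Colour the nonzero orbits in each set so that all colours occur, and give $\{0\}$ the colour $0$.
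\end{proof}

Under the hypotheses of Theorem \ref{thm:section}, call a subset $O\subseteq Z$ \emph{full} if it is clopen and invariant, contains $0$, and satisfies $\pi_i(O\cap B)=X_i$ for $i=1,2$.

\begin{lemma}\label{lem:shrink}
Let $O$ be full and let $N\le Z$ be an open subgroup. There is a full set $O'\subseteq O$ in which any two points with the same image under $\pi_1$ are congruent modulo $N$. The same holds for $\pi_2$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\pi_1$. After shrinking $N$, we may assume that $O$ is a union of cosets of $N$.

Let $z\in O\cap B$. There is an open subgroup $M_z\le X_1$ such that
\[
\pi_1z+M_z\subseteq\pi_1\bigl(B\cap(z+N)\bigr)
\]
and such that every $\gamma\in\Gamma$ preserving $\pi_1z+M_z$ also preserves $z+N$. The first requirement can be met by (b). For the second, note that as $M$ shrinks, the stabilizers of the cosets $\pi_1z+M$ decrease to $\Gamma_{\pi_1z}=\Gamma_z$. By compactness they eventually lie in the stabilizer of $z+N$, which is open.

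On the invariant clopen set $V_z=\Gamma\pi_1z+M_z$ we can therefore define a locally constant equivariant map
\[
c_z:V_z\longrightarrow Z/N,\qquad c_z(\gamma\pi_1z+m)=\gamma z+N .
\]
For each $x\in V_z$, the coset $c_z(x)$ lies in $O$ and contains a point of $B$ over $x$.

Put $N_z=N\cap\pi_1^{-1}(M_z)$. Since $O$ is full, the open sets $V_z$ cover $X_1$ and the open sets $\pi_2(B\cap(z+N_z))$ cover $X_2$. Choose $z_0=0,z_1,\dots,z_k$ in $O\cap B$ that give subcovers of both covers.

Let $\ell$ be the exponent of $A_1$. The group $A_1\cap\bigcap_jN_{z_j}$ is infinite, so it contains a finite subgroup $A$ of order at least $\ell(k+2)$. Choose a finite quotient $\bar X$ of $X_1$ into which $A$ injects via $\pi_1$. Colour $\bar X$ by Lemma \ref{lem:colour}, and pull the colouring back to $X_1$.

Define $c:X_1\to Z/N$ as follows. If $x$ has colour $j$ and lies in $V_{z_j}$, put $c(x)=c_{z_j}(x)$. Otherwise put $c(x)=c_{z_j}(x)$ for the least $j$ with $x\in V_{z_j}$. Then $c$ is locally constant and equivariant, and $c(0)=N$. Hence
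\[
O'=\{z\in Z:\ z+N=c(\pi_1z)\}
\]
is a clopen invariant subset of $O$ that contains $0$ and satisfies $\pi_1(O'\cap B)=X_1$. Two of its points with the same image under $\pi_1$ are congruent modulo $N$.

It remains to show that $\pi_2(O'\cap B)=X_2$. Let $y\in X_2$, and write $y=\pi_2z$ with $z\in B\cap(z_j+N_{z_j})$. If $z=0$, then $z\in O'$. Otherwise choose $a\in A$ such that $\pi_1(z+a)$ is nonzero and has colour $j$. By (c), the point $z+a$ lies in $B$, and $\pi_2(z+a)=y$. It also lies in $z_j+N_{z_j}$, so $\pi_1(z+a)\in\pi_1z_j+M_{z_j}$ and $c(\pi_1(z+a))=z_j+N$. Thus $z+a\in O'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:section}]
Choose open subgroups $N_1\supseteq N_2\supseteq\cdots$ of $Z$ with intersection $0$. The set $Z$ is full by (b). Applying Lemma \ref{lem:shrink} twice at each stage, we obtain full sets $O_1\supseteq O_2\supseteq\cdots$ such that two points of $O_n$ with the same image under either $\pi_i$ are congruent modulo $N_n$. Put $S=\bigcap_nO_n$. Each $\pi_i$ is injective on $S$, and $\pi_i(S)=X_i$ by compactness.
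\end{proof}

\section{Invariants of the Group Algebra}

In this section we extract the conditions of Theorem \ref{thm:main} from an algebra isomorphism. We work in the generality needed in Section 7, and assume throughout that
\[
\Gamma_K\text{ contains the factor }\Z_p^\times\text{ of }\Gamma\text{ for almost all }p\in\Pi.\tag{$*$}
\]
This holds for every field if $\Pi$ is finite. It holds for every $\Pi$ if $K$ is finitely generated of characteristic zero, since $\Gamma_K$ is then open in $\Gamma$. Fix a finite set $\Sigma\subseteq\Pi$ such that every $p\in\Pi\setminus\Sigma$ is odd and satisfies $\Z_p^\times\le\Gamma_K$.

Following Berman \cite{Ber}, we say that $p\in\Pi$ is of the \emph{first kind} if the image of $\Gamma_K$ in $\Z_p^\times$ is infinite, hence open, and of the \emph{second kind} otherwise. Primes of the second kind lie in $\Sigma$. Let $G^K$ be the quotient of $G^0$ by the sum of the groups $G_p^0$ with $p$ of the second kind. If $K$ is finitely generated of characteristic zero, then $G^K=G^0$.

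Let $\theta:KG\to KH$ be an isomorphism of $K$-algebras, and let $\varepsilon$ be the augmentation of $KH$. After composing with the automorphism $x^g\mapsto\varepsilon(\theta(x^g))^{-1}x^g$, we may assume that $\theta$ preserves augmentations.

\begin{lemma}\label{lem:germ}
We have $\theta(K[tG])=K[tH]$. For each $g\in G$ there are an element $h_g\in H$ and a finite subgroup $F_g\le H$ such that $\theta(x^g)$ and $x^{h_g}$ have the same image in $K[H/F_g]$. The rule $g+tG\mapsto h_g+tH$ defines an isomorphism $\bar\theta:G/tG\to H/tH$, whose inverse is obtained in the same way from $\theta^{-1}$.
\end{lemma}

\begin{proof}
For a finitely generated subgroup $F\le G$, the algebra $KF$ is a Laurent polynomial ring over $K[tF]$, which is a finite product of fields. Hence $K[tG]$ is the set of elements of $KG$ that are algebraic over $K$. The same holds for $H$, which proves the first claim.

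The unit $\theta(x^g)$ and its inverse lie in $KF$ for some finitely generated $F\le H$. Put $F_g=tF$. The image of $\theta(x^g)$ in the Laurent polynomial ring $K[F/F_g]$ is a unit of augmentation $1$, so it is a group element.

Finally, $\theta$ matches the augmentation ideals of $K[tG]$ and $K[tH]$, so it induces an isomorphism $K[G/tG]\to K[H/tH]$. By the preceding paragraph, this map and its inverse send group elements to group elements.
\end{proof}

Call $p^n$, with $p\in\Pi$ and $n\ge1$, \emph{regular} if the field $L=K(\mu_{p^n})$ contains no root of unity of order $p^{n+1}$. This is the case whenever the image of $\Gamma_K$ in $\Z_p^\times$ contains $1+p^n\Z_p$. So all powers of primes in $\Pi\setminus\Sigma$ are regular, and only finitely many powers of primes of the first kind are not.

Let $C$ be cyclic of regular order $p^n$, and identify it with $\mu_{p^n}$. It is then the $p$-primary component of $L^\times$, so (F2) gives a retraction $r:L^\times\to C$. A homomorphism $w:H\to C$ extends to a $K$-algebra homomorphism $\tilde w:KH\to L$, and we define the homomorphism
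\[
w^\theta:G\longrightarrow C,\qquad w^\theta(g)=r\bigl(\tilde w\,\theta(x^g)\bigr).
\]

\begin{lemma}\label{lem:transport}
\begin{enumerate}
\item[(i)] If $w(F_g)=0$, then $w^\theta(g)=w(h_g)$.
\item[(ii)] If $p\in\Pi\setminus\Sigma$ and $w(H_p)=C$, then $w^\theta(G_p)=C$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the map $\tilde w$ factors through $K[H/F_g]$, and Lemma \ref{lem:germ} applies.

In (ii), the map $\tilde w\theta$ sends $K[tG]$ onto $L$. So the values of the character $\chi(t)=\tilde w\theta(x^t)$ of $tG$ generate $L$ over $K$. As $p$ is odd, there is $\gamma\in\Z_p^\times\le\Gamma_K$ that is congruent to $1$ modulo $p^{n-1}$ but not modulo $p^n$. It acts nontrivially on $L$. If $\chi(G_p)\ne C$, it would fix all values of $\chi$, which is impossible. Hence $w^\theta(G_p)=\chi(G_p)=C$.
\end{proof}

\begin{proposition}\label{prop:nec}
If $G$ and $H$ are countable and $KG\cong KH$, then $G^K$ and $H^K$ are stably isomorphic, and $\cN(G)=\cN(H)$.
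\end{proposition}

\begin{proof}
By (F1), the torsion subgroup of $H^K$ is a direct sum of cyclic groups of prime power order. The summands of irregular order span a bounded pure subgroup $C'$. Thus $H^K=H'\oplus C'$, where $tH'=\bigoplus_iC_i$ and each $C_i$ is cyclic of regular order.

By (F2), the projection $tH'\to C_i$ extends to a homomorphism $\sigma_i:H'\to C_i$. We also regard $\sigma_i$ as a homomorphism on $H$. An element of $H'$ is determined by its class modulo torsion and its images under all the $\sigma_i$.

Let $g\in G$, and let $h'$ be the image of $h_g$ in $H'$. Almost all $\sigma_i$ vanish on the finite group $F_g$, so Lemma \ref{lem:transport}(i) shows that the sum in
\[
\varphi(g)=h'+\sum_i\bigl(\sigma_i^\theta(g)-\sigma_i(h')\bigr)\in H'
\]
is finite. The class of $\varphi(g)$ modulo torsion is $\bar\theta(g+tG)$, and $\sigma_i(\varphi(g))=\sigma_i^\theta(g)$ for every $i$. All these quantities are additive in $g$, so $\varphi:G\to H^K$ is a homomorphism inducing $\bar\theta$.

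The map $\varphi$ kills each $G_p^1$, because $tH'$ has no elements of infinite height. It kills $G_p$ for $p$ of the second kind, because $H'$ has no $p$-torsion. So it factors through $G^K$. The same construction for $\theta^{-1}$ gives $\psi:H^K\to G^K$ inducing $\bar\theta^{-1}$, and Lemma \ref{lem:stable} proves the first claim.

Now let $w=(w_p)$ witness that $(n_p)\in\cN(H)$. For almost all $p$ with $n_p\ge1$ we have $p\in\Pi\setminus\Sigma$ and $w_p(H_p)=\Z/p^{n_p}$. For these primes put $v_p=w_p^\theta$, and for all others put $v_p=0$. Given $g\in G$, almost all $w_p$ vanish on $F_g$ and on $h_g$, so $v_p(g)=0$ for almost all $p$. By Lemma \ref{lem:transport}(ii), the family $(v_p)$ witnesses that $(n_p)\in\cN(G)$. The reverse inclusion follows by symmetry.
\end{proof}

We turn to the torsion subgroups. Write $G_\Sigma=\bigoplus_{p\in\Sigma}G_p$, and let $\Phi$ be the set of $\Gamma_K$-fixed points in $\widehat{tG}=\prod_p\widehat{G_p}$. It lies in $\widehat{G_\Sigma}$.

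\begin{lemma}\label{lem:torsion}
Suppose that $K[tG]\cong K[tH]$. Then $KG_\Sigma\cong KH_\Sigma$, and $G$ and $H$ have the same invariants $e_p,b_p,u_p$ for every $p\notin\Sigma$. If moreover $\Phi$ is finite, then \textup{(D$_p$)} holds for every $p\notin\Sigma$ with $b_p=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:dual}, it is enough to read everything off the $\Gamma_K$-space $\widehat{tG}$. The subspace $\widehat{G_\Sigma}$ is the fixed set of $\prod_{p\in\Pi\setminus\Sigma}\Z_p^\times$. There is nothing to prove for $p\notin\Pi$, so let $p\in\Pi\setminus\Sigma$ and $X=\widehat{G_p}$.

The fixed set of the kernel of $\Gamma_K\to\Z_p^\times$ is $X\times\Phi$. For $n\ge0$, its points fixed by $\{\gamma\in\Z_p^\times:\gamma\equiv1\bmod p^n\}$ form $X[p^n]\times\Phi$. The closure of the union of these sets is $X^0\times\Phi$. By \eqref{eq:pieces}:
\begin{itemize}
\item $e_p$ is the least $n$ for which $X[p^n]\times\Phi$ equals $X^0\times\Phi$;
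\item $b_p$ is the least $n$ for which $X[p^n]\times\Phi$ is open in $X^0\times\Phi$;
\item $u_p$ is $0$, $1$ or $\infty$ according as $X^0\times\Phi$ is all of $X\times\Phi$, a proper open subset, or not open.
\end{itemize}
If $\Phi$ is finite and $b_p=0$, the cardinalities of the sets $X[p^n]\times\Phi$ determine the finite group $G_p^0$. In this case $X\cong X^0\times\Z_p^{\,r}$, where $r$ is the rank of the divisible group $G_p^1$, and $r=1$ if and only if $X\times\Phi$ has an infinite open orbit.
\end{proof}

\section{Construction of Isomorphisms}

In this section $G$ and $H$ are countable and satisfy (A), (B) and (C). The field $K$ is only required to have characteristic outside $\Pi$. We construct a homomorphism from the fibre product to a torsion group, apply Theorem \ref{thm:section} at each prime, and obtain the following.

\begin{theorem}\label{thm:construct}
\begin{enumerate}
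\item[(i)] $KG\otimes\cB\cong KH\otimes\cB$.
\item[(ii)] If \textup{(D$_p$)} holds for every $p$ with $b_p=0$, then $KG\cong KH$.
\end{enumerate}
\end{theorem}

Choose $\varphi:G^0\to H^0$ and $\psi:H^0\to G^0$ as in Lemma \ref{lem:stable}. At each prime they have duals
\[
\psi^*:\widehat{G_p^0}\to\widehat{H_p^0},\qquad\varphi^*:\widehat{H_p^0}\to\widehat{G_p^0},
\]
which may lower the order of a character. If $b_p<\infty$, let $p^{m_p}$ be the largest order of a character whose order is lowered by $\psi^*$ or $\varphi^*$, with $m_p=0$ if there is no such character. If $b_p=\infty$, put $m_p=0$. In all cases $m_p\le e_p$.

\begin{lemma}\label{lem:m}
The sequence $(m_p)$ belongs to $\cN(G)=\cN(H)$.
\end{lemma}

\begin{proof}
The endomorphism $1-\psi\varphi$ maps $G^0$ into its torsion subgroup $\bigoplus_pG_p^0$. Suppose that $\xi\in\widehat{G_p^0}$ has order $p^{m_p}$ and that $\psi^*\xi$ has smaller order. Composing $\xi$ with the $p$-component of $1-\psi\varphi$ gives a homomorphism from $G$ to a cyclic group of order $p^{m_p}$. Its restriction to $G_p$ is $\xi-\varphi^*\psi^*\xi$, which has order $p^{m_p}$ and is therefore surjective. Each element of $G$ is killed by almost all of these homomorphisms.

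So the sequence that equals $m_p$ at the primes where such a $\xi$ exists, and $0$ elsewhere, lies in $\cN(G)$. The analogous sequence for $\varphi^*$ lies in $\cN(H)$. Their termwise maximum is $(m_p)$. The set $\cN(G)=\cN(H)$ is closed under termwise maxima, since each component $w_p$ may be taken from either of two witnesses.
\end{proof}

Put $W=\bigoplus_pW_p$, where
\[
W_p=\Z/p^{m_p}\oplus\bigoplus_{n}(\Z/p^n)^{(\N)}
\]
and $n$ runs over the integers with $1\le n\le b_p$.

\begin{lemma}\label{lem:w}
There are homomorphisms $\alpha:G\to W$ and $\beta:H\to W$ with $\alpha(tG)=\beta(tH)=W$.
\end{lemma}

\begin{proof}
We construct $\alpha$. By Lemma \ref{lem:m} there is $v=(v_p):G\to\bigoplus_p\Z/p^{m_p}$ with $v_p(G_p)=\Z/p^{m_p}$ for almost all $p$. Since $m_p\le e_p$, fact (F2) lets us redefine the remaining components so that this holds for all $p$.

List the other cyclic summands of $W$, if there are any, as $C_1,C_2,\dots$, and list the elements of $G$ as $g_1,g_2,\dots$. We choose homomorphisms $\alpha_k:G\to C_k$ and elements $t_k\in tG$ recursively.

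Let $C_k=\Z/p^n$. The common kernel $T$ of $v_p,\alpha_1,\dots,\alpha_{k-1}$ in $G_p$ has finite index. Since $n\le b_p$, the group $p^{n-1}G_p/p^nG_p$ is infinite, and it embeds in $G/p^nG$ by purity. So $p^{n-1}T$ has infinite image in $G/p^nG$, whereas
\[
F=\langle g_1,\dots,g_k,t_1,\dots,t_{k-1}\rangle
\]
has finite image. Hence some $t_k\in T$ has order $p^n$ in $G/(p^nG+F)$. As the ring $\Z/p^n$ is self-injective, there is $\alpha_k:G\to C_k$ with $\alpha_k(F)=0$ and $\alpha_k(t_k)=1$.

Each element of $G$ is killed by almost all $\alpha_k$, so $\alpha=(v,\alpha_1,\alpha_2,\dots)$ maps $G$ into $W$. The element $\alpha(t_k)$ generates the summand $C_k$, and $v$ is surjective on $tG$. Thus $\alpha(tG)=W$.
\end{proof}

Identify $G/tG$ with $H/tH$ by means of $\varphi$, and let $E$ be the fibre product. Let $D$ be the divisible hull of $tE=tG\oplus tH$, and extend the inclusion of $tE$ to a homomorphism $d:E\to D$. Define a countable torsion group $P$ and a homomorphism $\lambda:E\to P$ by
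\begin{align*}
P&=t(G^0)\oplus t(H^0)\oplus W\oplus W\oplus D,\\
\lambda(g,h)&=\bigl(g-\psi h,\ \varphi g-h,\ \alpha g,\ -\beta h,\ d(g,h)\bigr).
\end{align*}
In the first two entries, $g$ and $h$ stand for their images in $G^0$ and $H^0$. Note that $P_p=0$ for $p\notin\Pi$.

Fix a prime $p$, and put $X_1=\widehat{G_p}$, $X_2=\widehat{H_p}$ and
\[
Z=\widehat{P_p}=X_1^0\times X_2^0\times\Omega_1\times\Omega_2\times\Delta,
\qquad\Omega_1=\Omega_2=\widehat{W_p},\quad\Delta=\widehat{D_p}.
\]
Let $\pi_1:Z\to X_1$ and $\pi_2:Z\to X_2$ be dual to $t\mapsto\lambda(t,0)$ and $t\mapsto\lambda(0,-t)$. The group $\Delta$ is torsion-free, and $Z^0$ is the product of the first four factors. On $Z^0$ we have
\begin{equation}\label{eq:pi}
\begin{aligned}
\pi_1(\xi_1,\xi_2,\omega_1,\omega_2)&=\xi_1+\varphi^*\xi_2+\alpha^*\omega_1,\\
\pi_2(\xi_1,\xi_2,\omega_1,\omega_2)&=\psi^*\xi_1+\xi_2+\beta^*\omega_2 .
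\end{aligned}
\end{equation}
We record three properties. Each also holds with the indices $1$ and $2$ exchanged.
\begin{enumerate}
\item[(P1)] The inclusion $\sigma:X_1^0\to Z^0$ of the first factor satisfies $\pi_1\sigma=\mathrm{id}$.
\item[(P2)] The factor $\Omega_2$ lies in $\ker\pi_1$, and $\pi_2$ is injective on it. It contains an element of order $p^{m_p}$. Each of its open subgroups contains elements of order $p^n$ for every $n\le b_p$. When $b_p=\infty$, this includes elements of infinite order, which we write as order $p^\infty$.
\item[(P3)] The map $(\pi_1,\pi_2):\Delta\to X_1\times X_2$ is surjective, and hence open.
\end{enumerate}
Let $B=B'\cup B''$, where
\begin{align*}
B'&=\{z\in Z^0:\ z,\ \pi_1z\text{ and }\pi_2z\text{ have the same order}\},\\
B''&=\{z\in Z:\ \pi_1z\notin X_1^0\text{ and }\pi_2z\notin X_2^0\}.
\end{align*}
The set $B$ is invariant and contains $0$.

\begin{lemma}\label{lem:B}
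The set $B$ satisfies conditions \textup{(a)} and \textup{(b)} of Theorem \ref{thm:section}. If $b_p\ge1$, it also satisfies \textup{(c)}.
\end{lemma}

\begin{proof}
The stabilizer of an element of an abelian pro-$p$ group depends only on its order. For $z\in B''$, the elements $z,\pi_1z,\pi_2z$ all have infinite order. This proves (a). By symmetry, it suffices to prove (b) for $\pi_1$.

\emph{Surjectivity.} Let $x\in X_1$. If $x\notin X_1^0$, then $u_p\ne0$, so $X_2\ne X_2^0$, and (P3) gives a point of $B''$ over $x$.

Now let $x\in X_1^0$ have order $p^n$, where $n\le\infty$. If $\pi_2\sigma x=\psi^*x$ has order $p^n$, then $\sigma x\in B'$. Otherwise $n\le m_p$ or $b_p=\infty$, so $\Omega_2$ contains an element $\omega$ of order $p^n$. Then $\pi_2(\sigma x+\omega)$ is the sum of an element of order $p^n$ and an element of smaller order. So $\sigma x+\omega$ is a point of $B'$ over $x$.

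\emph{Openness.} Let $z\in B$, and let $N\le Z$ be an open subgroup. We show that every $x$ close enough to $\pi_1z$ lifts to $B\cap(z+N)$. If $z\in B''$, this holds because $B''$ is open in $Z$ and $\pi_1$ is an open map. So let $z\in B'$.

First consider points $x\notin X_1^0$. If $u_p\ne\infty$, then $X_1^0$ is open and there are no such points near $\pi_1z$. Suppose that $u_p=\infty$. By (P3), the image of $N\cap\Delta$ contains a product $M_1\times M_2$ of open subgroups. Since $X_2^0$ is not open, there is $y\in M_2\setminus X_2^0$. If $x-\pi_1z\in M_1$, choose $\delta\in N\cap\Delta$ mapping to $(x-\pi_1z,\,y)$. Then $z+\delta\in B''$ is the required lift.

Next consider points $x\in X_1^0$. There is a torsion element $\kappa\in\ker\pi_1$ that is congruent to $z-\sigma\pi_1z$ modulo $N$ and whose order is at most that of $\pi_1z$. Indeed, if $z$ is a torsion element, take $\kappa=z-\sigma\pi_1z$. If not, then $\pi_1z$ has infinite order, and we take $\kappa=z_0-\sigma\pi_1z_0$ for a torsion element $z_0$ close to $z$.

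For every $x\in X_1^0$ close enough to $\pi_1z$, the following hold:
\begin{itemize}
\item $\sigma(x-\pi_1z)\in N$;
\item the order $p^n$ of $x$ is at least the order of $\kappa$;
\item if $b_p<\infty$, then $p^{b_p}(x-\pi_1z)=0$.
\end{itemize}
The second holds because the sets $X_1[p^j]$ are closed, and the third because $X_1[p^{b_p}]$ is open in $X_1^0$. The point $z'=\sigma x+\kappa$ then lies in $Z^0\cap(z+N)$, maps to $x$, and has order $p^n$. If $\pi_2z'$ also has order $p^n$, we are done. Assume that its order is smaller.

We claim that $n\le b_p$. Otherwise $b_p$ is finite, so $Z^0$ is bounded and $z'=z+\sigma(x-\pi_1z)$. This gives $p^{n-1}z=p^{n-1}z'\ne0$. Since $z\in B'$, we obtain $p^{n-1}\pi_2z'=p^{n-1}\pi_2z\ne0$, a contradiction.

By (P2) there is therefore an element $\omega\in N\cap\Omega_2$ of order $p^n$, and $z'+\omega\in B'$ is the required lift.

\emph{Condition \textup{(c)}.} Let $b_p\ge1$, and take $A_i=\Omega_i[p]$, which is infinite. Adding an element $a\in A_i$ preserves $B''$. It also preserves the set of points of $B'$ of order greater than $p$. If $z\in B'$ has order $p$ and $\pi_i(z+a)\ne0$, then $z+a$ is killed by $p$ and both of its images are nonzero, so $z+a\in B'$.
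\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:construct}]
(i) At each prime, replace $Z$ by $Z\times Y\times Y$, $X_i$ by $X_i\times Y$, and $B$ by $B\times Y\times Y$. Extend $\pi_i$ by the projection onto the $i$-th copy of $Y$. Conditions (a) and (b) persist, and (c) holds with $A_i$ equal to the $i$-th copy of $Y$. Theorem \ref{thm:section} gives a common section $S_p$.

Put $S=\prod_pS_p$ and $R=\cO(S)$. The map $S\to\widehat P$ and the homomorphism $\lambda$ give a homomorphism
\[
\rho:E\longrightarrow R^\times,\qquad\rho(e)(s)=s(\lambda(e)).
\]
The two algebra structures on $R$ in Lemma \ref{lem:glue} are induced by the maps $S\to\widehat{tG}$ and $S\to\widehat{tH}$ coming from the $\pi_1$ and the $\pi_2$. A countable power of $Y$ is homeomorphic to $Y$. So $S$ is isomorphic to $\widehat{tG}\times Y$ over $\widehat{tG}$, and to $\widehat{tH}\times Y$ over $\widehat{tH}$. Hence $R\cong K[tG]\otimes\cB$ as a $K[tG]$-algebra, and likewise for $H$. Lemma \ref{lem:glue} now gives $KG\otimes\cB\cong KH\otimes\cB$.

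(ii) The divisible groups $\bigoplus_{b_p=0}G_p^1$ and $\bigoplus_{b_p=0}H_p^1$ are direct summands of $G$ and $H$. At each prime their ranks are both $0$, both $1$, or both at least $2$. So their group algebras are isomorphic, by Lemma \ref{lem:div} and \eqref{eq:dual}. Removing these summands preserves all the hypotheses. We may therefore assume that $G_p$ and $H_p$ are isomorphic finite groups whenever $b_p=0$.

If $b_p\ge1$, Lemma \ref{lem:B} and Theorem \ref{thm:section} give a common section $S_p\subseteq Z$.

If $b_p=0$, identify the finite groups $X_1$ and $X_2$. The finite ring $\End(X_1)$ has stable range one \cite{Bass}: whenever $ac+b=1$, some $a+by$ is a unit. Hence there is $y\in\End(X_1)$ such that $\psi^*+(1-\psi^*\varphi^*)y$ is invertible. Put
\[
s(x)=(x-\varphi^*yx,\ yx,\ 0,\ 0,\ 0)\in Z .
\]
By \eqref{eq:pi}, $\pi_1s=\mathrm{id}$ and $\pi_2s=\psi^*+(1-\psi^*\varphi^*)y$. So $S_p=s(X_1)$ is a common section.

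Now $S=\prod_pS_p$ maps homeomorphically onto $\widehat{tG}$ and onto $\widehat{tH}$. With $R$ and $\rho$ as in (i), both maps $K[tG]\to R$ and $K[tH]\to R$ are isomorphisms, and Lemma \ref{lem:glue} gives $KG\cong KH$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

In this section we combine Sections 4 and 5 over $\Q$ and draw some consequences.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\Q G\cong\Q H$. We have $\Gamma_\Q=\Gamma$, and we may take $\Sigma=\Pi\cap\{2\}$. Proposition \ref{prop:nec} gives (A) and (B), and Lemma \ref{lem:germ} gives $\Q[tG]\cong\Q[tH]$.

The fixed set $\Phi=\widehat{G_2}[2]$ is finite if and only if $b_2=0$, and it is a single point if and only if $e_2=0$. So these two properties are shared by $G$ and $H$, and Lemma \ref{lem:torsion} gives (C) and (D) at the odd primes. It also shows that $\widehat{G_2}\cong\widehat{H_2}$ as $\Gamma$-spaces. For $n\ge1$, the set $\widehat{G_2}[2^n]$ is the fixed set of $1+2^n\Z_2$. Hence the descriptions in the proof of Lemma \ref{lem:torsion}, with the factor $\Phi$ omitted, give (C) and (D) at the prime $2$.

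Conversely, assume (A)--(D), and let $K$ be any field whose characteristic is not in $\Pi$. If $b_2=0$, then $KG\cong KH$ by Theorem \ref{thm:construct}(ii). If $b_2\ge1$, let $V=(\Z/2)^{(\N)}$, so that $KV\cong\cB$. The pair $(G,\,G\oplus V)$ satisfies the hypotheses of Theorem \ref{thm:construct}(ii), and so does $(H,\,H\oplus V)$. Together with Theorem \ref{thm:construct}(i), this gives
\[
KG\cong KG\otimes\cB\cong KH\otimes\cB\cong KH.\qedhere
\]
\end{proof}

For torsion groups, (A) is automatic and (B) follows from the equality of the $e_p$. So (C) and (D) are equivalent to $\Q[tG]\cong\Q[tH]$, as stated in the introduction. The proof also gives the following.

\begin{corollary}
If $G$ and $H$ are countable and $\Q G\cong\Q H$, then $KG\cong KH$ for every field $K$ whose characteristic is not in $\Pi$.
\end{corollary}

\begin{corollary}\label{cor:PW}
Let $G$ be countable, with $G_p$ finite for every $p$. If $\Q G\cong\Q H$, then $G\cong H$.
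\end{corollary}

\begin{proof}
The group $H$ is countable, and (C) and (D) give $tH\cong tG$. Then (A) and Lemma \ref{lem:stable} give $G\oplus tG\cong H\oplus tG$. The ring $\End(tG)$ is a product of finite rings, so it has stable range one. A module whose endomorphism ring has this property cancels from direct sums \cite{Evans}.
\end{proof}

\begin{corollary}\label{cor:split}
For countable $G$, we have $\Q G\cong\Q[tG\oplus G/tG]$ if and only if the torsion subgroup of $G^0$ is a direct summand.
\end{corollary}

\begin{proof}
Put $H=tG\oplus G/tG$. If $G^0$ splits, then $G^0\cong H^0$. This gives (A) and (B), since $\cN(G)=\cN(G^0)$, while (C) and (D) are clear. Conversely, a group that is stably isomorphic to a split group is itself split.
\end{proof}

\begin{example}
Condition (B) does not follow from the others. Let $p$ range over the odd primes, let $T=\bigoplus_p\Z/p$, and let $A$ be the group of elements of $\prod_p\Z/p$ having a nonzero multiple in $T+\Z a$, where $a=(1,1,\dots)$ and ``nonzero'' refers to the multiplier. Put
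\[
G=A\oplus(\Z/2)^{(\N)},\qquad H=G\oplus T .
\]
Conditions (A), (C) and (D) hold, and the constant sequence $1$ lies in $\cN(H)$. Since $A/T\cong\Q$, every homomorphism $A\to\Z/p$ is a multiple of the $p$-th coordinate. So it is nonzero on $a$ unless it vanishes. Hence the constant sequence $1$ is not in $\cN(G)$, and $\Q G\not\cong\Q H$.
\end{example}

\section{Extension to Other Base Fields}

In this section we prove the converse of Proposition \ref{prop:nec} under hypothesis $(*)$, given that the torsion subgroups have isomorphic algebras. The point is that the finitely many exceptional primary components split off from the group algebra as a tensor factor, even when they do not split off from the group.

\begin{lemma}\label{lem:second}
If $p$ is of the second kind, then $KG\cong K[G/G_p]\otimes KG_p$.
\end{lemma}

\begin{proof}
Let $U\le(KG_p)^\times$ be the group of locally constant equivariant functions $\widehat{G_p}\to\mu_{p^\infty}$. The group of all locally constant functions $\widehat{G_p}\to\mu_{p^\infty}$ is divisible. The Galois group acts on it through a finite group, say of order $n$, and $U$ is the fixed subgroup. The image of the norm map is a divisible subgroup of $U$ that contains all $n$-th powers of elements of $U$. So $U$ is the direct sum of a divisible group and a bounded group.

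By (F2), the inclusion $G_p\to U$ extends to a homomorphism $f:G\to U$. The map $x^g\mapsto x^{g+G_p}\otimes f(g)$ is a homomorphism of $KG_p$-algebras graded by $G/G_p$. It sends a free generator of each homogeneous component to a free generator, so it is bijective.
\end{proof}

\begin{theorem}\label{thm:fields}
Let $G$ and $H$ be countable abelian groups, and let $K$ be a field whose characteristic is not in $\Pi$ and which satisfies $(*)$. Then $KG\cong KH$ if and only if the following conditions hold:
\begin{enumerate}
\item[(i)] $K[tG]\cong K[tH]$;
\item[(ii)] $G^K$ and $H^K$ are stably isomorphic;
\item[(iii)] $\cN(G)=\cN(H)$.
\end{enumerate}
If $\Pi$ is finite, then $(*)$ and \textup{(iii)} are automatic.
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{lem:germ} and Proposition \ref{prop:nec}. Assume (i)--(iii).

Let $\Sigma_\infty$ be the set of primes $p\in\Sigma$ of the first kind with $b_p(G)=b_p(H)=\infty$. Put
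\[
G_*=G\Big/\Bigl(\bigoplus_{p\in\Sigma_\infty}G_p^1\oplus\bigoplus_{p\in\Sigma\setminus\Sigma_\infty}G_p\Bigr),
\]
and define $H_*$ in the same way. Only finitely many primes are affected, so $\cN(G_*)=\cN(G)$ and $\cN(H_*)=\cN(H)$.

Let $p\in\Sigma\setminus\Sigma_\infty$ be of the first kind. The $p$-component of one of $G^K$ and $H^K$ is bounded, and hence a direct summand. This property is preserved by stable isomorphism, so it holds for both groups. It follows that $G_*^0$, $G^K$, $H^K$ and $H_*^0$ are all stably isomorphic.

We claim that
\begin{equation}\label{eq:factor}
KG\cong KG_*\otimes KG_\Sigma,\qquad KH\cong KH_*\otimes KH_\Sigma .
\end{equation}
By Lemma \ref{lem:second}, it is enough to prove the first formula when $G$ has no torsion at primes of the second kind. Then $G^0=G^K$, and the pair $(G,\,G_*\oplus G_\Sigma)$ satisfies (A) and (B). The $p$-components of these two groups are isomorphic unless $p\in\Sigma_\infty$. For such $p$ they are $G_p$ and $G_p^0\oplus G_p$, which have $b_p=e_p=\infty$ and the same $u_p$. So Theorem \ref{thm:construct}(ii) applies. The second formula is proved in the same way.

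The pair $(G_*,H_*)$ satisfies (A) and (B). At a prime of $\Sigma$, its two primary components are both zero, or both have $b_p=e_p=\infty$ and $u_p=0$. At the other primes, (C) holds by Lemma \ref{lem:torsion}. That lemma also gives $KG_\Sigma\cong KH_\Sigma$.

If $\Phi$ is finite, then $(G_*,H_*)$ satisfies (D$_p$) whenever $b_p=0$. So $KG_*\cong KH_*$ by Theorem \ref{thm:construct}(ii), and \eqref{eq:factor} finishes the proof.

If $\Phi$ is infinite, we still have $KG_*\otimes\cB\cong KH_*\otimes\cB$ by Theorem \ref{thm:construct}(i). By \eqref{eq:factor}, it suffices to show that $KG_\ell\otimes\cB\cong KG_\ell$ for some $\ell\in\Sigma$. Choose $\ell\in\Sigma$ such that $\Gamma_K$ has infinitely many fixed points in $\widehat{G_\ell}$. There are two cases.
\begin{itemize}
\item If $\mu_{\ell^\infty}\subseteq K$, then $\widehat{G_\ell}$ is a Cantor set with trivial action, and $KG_\ell\cong\cB\cong\cB\otimes\cB$.
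\item Otherwise the fixed set is $\widehat{G_\ell}[\ell^a]$, where $\ell^a=|\mu_{\ell^\infty}\cap K|$. Since it is infinite, $a\ge1$ and $b_\ell(G)\ge1$. Then $\cB\cong KV$ for $V=(\Z/\ell)^{(\N)}$, and Theorem \ref{thm:construct}(ii) applies to the pair $(G_\ell,\,G_\ell\oplus V)$.\qedhere
\end{itemize}
\end{proof}

\section{Concluding Remarks and Future Directions}

We have classified the rational group algebras of countable abelian groups in group-theoretic terms, and we have reduced the problem to the torsion case over every field satisfying $(*)$ whose characteristic is not in $\Pi$. Two cases of the semisimple problem lie beyond these results.

\begin{enumerate}
\item \textbf{Uncountable groups.} Theorem \ref{thm:main} fails for uncountable groups, even when the torsion is countable. Let $p$ be odd, let $T=\bigoplus_{n\ge1}\Z/p^n$, and let $G=\Ext(\Q/\Z,T)$ be the cotorsion hull of $T$. Its torsion subgroup is $T$. The groups $G$ and $H=G\oplus T$ satisfy (A)--(D).

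Suppose that $\Q G\cong\Q H$. Lemmas \ref{lem:germ} and \ref{lem:transport} do not use countability. Applied to the coordinates of the projection $H\to T$, they give a homomorphism $G\to T$ with unbounded image. This is impossible, because a reduced torsion quotient of a cotorsion group is bounded \cite{Fuchs}. So a classification in the uncountable case must record more torsion quotients than $\cN(G)$ does.

\item \textbf{Fields that do not satisfy $(*)$.} Over a finite field or a $p$-adic field, Theorem \ref{thm:fields} applies only when $\Pi$ is finite. For infinite $\Pi$, the conditions of Theorem \ref{thm:main} remain sufficient, but we have not found necessary and sufficient ones. The cyclotomic extensions attached to different primes are then no longer independent, so a common section would have to be built for all primes together.
\end{enumerate}

\end{document}
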